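\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notations}[remark]{Notations}
\newtheorem{examples}[remark]{Examples}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{corollary}[remark]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[remark]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Rat}{\mathrm{Rat}}

\begin{document}
\title[Projective manifolds with endomorphisms of every degree]
{Projective manifolds with surjective endomorphisms of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

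\subjclass[2020]{Primary 14E30; Secondary 14E20, 14K22}
\keywords{surjective endomorphism, prime degree, projective bundles, \'etale
quotients, complex multiplication}

\begin{abstract}
Rapagnetta and Sabatino classified the complex projective surfaces that have a
surjective endomorphism of every degree. We extend the classification to smooth
projective varieties of any dimension. Such a variety is a fibre product of flat
$\PP^1$-bundles with finite monodromy, and we give a necessary and sufficient
condition on the monodromy representations. In the simply connected case the
variety is a product $\PP^1\times Y$. The proof rests on a description of the
endomorphisms of large prime degree of an arbitrary projective manifold: they
come either from such a $\PP^1$-bundle or from complex multiplication.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Varieties are complex, irreducible, smooth and projective unless we say
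otherwise.

\begin{definition}
A \emph{self-map} of a variety $X$ is a surjective morphism $X\to X$. It is
\emph{nontrivial} if its degree is at least $2$. An \emph{isotrivial ruling} of
$X$ is a $\PP^1$-bundle $X\to Y$ that becomes trivial after a finite \'etale
base change. Two rulings with the same fibres are identified.
\end{definition}

Rapagnetta and Sabatino \cite{RS} found all the surfaces with self-maps of every
degree. They are $\PP^1\times\PP^1$ and certain isotrivially ruled surfaces with
cyclic monodromy over a curve of positive genus. We solve the same problem in
every dimension. Degrees multiply under composition, so only prime degrees have
to be considered.

Let $Z$ be a variety, possibly a point, with universal cover $\widetilde Z$.
Given homomorphisms $\rho_1,\dots,\rho_r:\pi_1(Z)\to\PGL_2(\CC)$ with finite
images $G_1,\dots,G_r$, put
\[
  \PP(\rho_1,\dots,\rho_r)=\big((\PP^1)^r\times\widetilde Z\big)/\pi_1(Z).
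\]
We regard each $\rho_i$ up to conjugation, and each tuple of representations up
to order. For a self-map $h$ of $Z$ we write $h^*\rho=\rho\circ h_*$.

\begin{definition}\label{def:twist}
Let $\rho$ have finite image $G\subset\PGL_2(\CC)$. The table says which primes
$p$ are \emph{admissible} for $G$, and defines a representation $\rho^{[p]}$ for
these primes. In the first row we use a coordinate in which $G$ consists of the
maps $z\mapsto\zeta z$, or $z\mapsto\zeta z^{\pm1}$, with $\zeta^k=1$.
\begin{center}
\begin{tabular}{l|l|l}
$G$ & admissible $p$ & $\rho^{[p]}$\\ \hline
$C_k$ $(k\ge1)$, $D_k$ $(k\ge2)$ & $p\nmid k$ & replace $\zeta$ by $\zeta^p$\\
$C_k$, $k$ prime & also $p=k$ & $\rho$\\
$A_4$ & $p\ne2$ & $\rho$\\
$S_4$ & $p\ne2,3$ & $\rho$\\
$A_5$ & $p\equiv\pm1 \bmod 5$ & $\rho$\\
$A_5$ & $p\equiv\pm2\bmod5$, $p\ne2,3$ & $\rho$ followed by an outer
automorphism
\end{tabular}
\end{center}
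\end{definition}

\begin{theorem}\label{thm:main}
A variety $X$, of any dimension, has self-maps of every degree if and only if
$X\simeq\PP(\rho_1,\dots,\rho_r)$, where $r\ge1$, the base $Z$ has no isotrivial
ruling, and every prime $p$ satisfies one of the following conditions.
\begin{itemize}
\item[(i)] For some $i$, the prime $p$ is admissible for $G_i$ and there is an
automorphism $h$ of $Z$ with
\[
 (h^*\rho_1,\dots,h^*\rho_r)=(\rho_1,\dots,\rho_i^{[p]},\dots,\rho_r).
\]
\item[(ii)] There is a self-map $h$ of $Z$ of degree $p$ with
$(h^*\rho_1,\dots,h^*\rho_r)=(\rho_1,\dots,\rho_r)$.
\end{itemize}
Moreover there are finitely many CM fields, depending only on $Z$, such that all
but finitely many of the primes satisfying {\rm(ii)} are norms of algebraic
integers of one of these fields. In particular {\rm(ii)} fails on a set of
primes of positive density.
\end{theorem}

In fact every variety has such a presentation with $r\ge0$, and (i) and (ii)
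decide for each prime separately whether it is a degree. For surfaces, either
$r=2$, or $r=1$ and $Z$ is a curve of positive genus; the conditions are then
those solved in \cite{RS}.

\begin{corollary}\label{cor:main}
Let $X$ be a variety with Picard number $b$.
\begin{itemize}
\item[(i)] If $X$ is simply connected, it has self-maps of every degree if and
only if $X\simeq\PP^1\times Y$. This holds as soon as $3^{b^2}$ different primes
are degrees of self-maps of $X$.
\item[(ii)] If the prime degrees of self-maps of $X$ have density one, then $X$
is an \'etale quotient $(\PP^1\times Y)/G$, with $G\subset\PGL_2(\CC)$ finite
and acting freely on $Y$.
\item[(iii)] If $Z$ is of general type, then $\PP(\rho)$ has self-maps of every
degree if and only if $\rho$ is trivial, or its image is cyclic of prime order
$k$ and for each $m\in(\ZZ/k\ZZ)^*$ some automorphism $h$ of $Z$ satisfies
$h^*\rho=\rho^{\pm m}$.
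\end{itemize}
\end{corollary}

New phenomena appear above dimension two. The monodromy need not be cyclic, and
condition (ii) of Theorem \ref{thm:main} may be needed for infinitely many
primes. We do not reduce that condition to a list. Doing so would require, for
each prime $p$, a list of all simply connected varieties with a self-map of
degree $p$. These points are illustrated in Examples \ref{ex}.

The proof in \cite{RS} goes through the list of surfaces with a nontrivial
self-map, due to Fujimoto \cite{Fu} and Nakayama \cite{Na}. We use no such list.
Its place is taken by the following result.

\begin{theorem}\label{thm:prime}
Let $X$ be a variety with Picard number $b$.
\begin{itemize}
\item[(i)] For all primes $p$, with fewer than $3^{b^2}$ exceptions, every
ramified self-map of degree $p$ sends the fibres of an isotrivial ruling onto
the fibres of an isotrivial ruling, with degree $p$.
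\item[(ii)] There is a finite abelian \'etale cover $X'\to X$ such that, for all
but finitely many primes $p$, every \'etale self-map of degree $p$ lifts to
$X'$, and the lift is the base change of a self-map of degree $p$ of $\Alb(X')$.
\end{itemize}
\end{theorem}

The closest results in higher dimension require additional hypotheses. Amerik
\cite{Am} studies self-maps of varieties already known to be projective bundles,
and we use her method in Section \ref{sec:bundles}. Meng and Zhang construct
invariant extremal contractions in the presence of an int-amplified self-map
\cite{MZ1}, and for threefolds \cite{MZ2}. Nakayama and Zhang \cite{NZ} describe
the building blocks of \'etale self-maps assuming the existence of good minimal
models. From Mori theory we need only the cone and contraction theorems and the
description of contractions with one-dimensional fibres.

\begin{notations}
We write $N^1(X)$ and $N_1(X)$ for the real spaces of divisors and of curves
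modulo numerical equivalence. The first contains the lattice $N^1(X)_\ZZ$ of
integral divisors, and the second contains the dual lattice. A self-map $f$ is
finite and flat, and $f_*f^*=\deg f$ on cohomology. We denote by $\Rat_m$ the
affine variety of rational functions $\PP^1\to\PP^1$ of degree $m$.
\end{notations}

\section{Abelian varieties and the \'etale case}

This section proves Theorem \ref{thm:prime} (ii). We begin with a more precise
form, for abelian varieties, of the lemma on complex tori in \cite{RS}.

\begin{lemma}\label{lem:cm}
Let $A$ be an abelian variety. A prime which is the degree of a self-map of $A$
is the norm of an algebraic integer in the CM field of a simple isogeny factor
of $A$ with complex multiplication. Given finitely many CM fields, a set of
primes of positive density consists of norms of integers from none of them.
\end{lemma}

\begin{proof}
After a translation the self-map is an isogeny $\alpha$. Let $A$ be isogenous to
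$\prod A_i^{n_i}$, with the $A_i$ simple and pairwise non-isogenous. Let $F_i$
be the centre of the division algebra $B_i=\mathrm{End}(A_i)\otimes\QQ$, and put
$[B_i:F_i]=d_i^2$. Computing the determinant of $\alpha$ on $H_1(A,\QQ)$ gives
\[
 \deg\alpha=\prod_i N_{F_i/\QQ}(\mathrm{Nrd}\,\alpha_i)^{e_i},\qquad
 e_i=d_i\dim_{B_i}H_1(A_i,\QQ),
\]
where the reduced norms of the components $\alpha_i$ are algebraic integers. If
$\deg\alpha$ is prime, the factor responsible for it has $e_i=1$. Then $B_i=F_i$
has degree $2\dim A_i$, so it is a CM field \cite[\S22]{Mu}.

For the last claim take a Galois number field containing the given fields, and
an unramified prime $p$ whose Frobenius class contains complex conjugation.
Complex conjugation fixes no embedding of a CM field, so none of the fields has
an ideal of norm $p$. These primes have positive density by Chebotarev's
theorem.
\end{proof}

An \'etale self-map embeds $\pi_1(X)$ in itself. The next Lemma can be deduced
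from Reid's work on self-embeddings of profinite groups \cite{Re}. For prime
index there is a short direct argument.

\begin{lemma}\label{lem:group}
Let $\Gamma$ be a finitely generated group and $H\simeq\Gamma$ a subgroup of
prime index $p$. Then $\Gamma/H$ can be identified with $\FF_p$ in such a way
that $\Gamma$ acts by affine maps.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the action and $S$ a minimal normal subgroup of
$P=\Gamma/K$. Then $S$ is transitive, so $p$ divides $|S|$. Since
$p^2\nmid|P|$, the group $S$ is simple. If it is cyclic, its normalizer in the
symmetric group is the affine group and we are done. Suppose that $S$ is not
abelian. It occurs once as a composition factor of $P$. It does not occur in
$H/K$, whose order is prime to $p$.

For a finite group $Q$, let $\nu_m(Q)$ be the sum of the exponents $j$ over the
factors of a chief series of $Q$ that are isomorphic to $S^j$ with $j\le m$.
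Distinct nonabelian factors of a chief series have distinct centralizers, and
$\Gamma$ has finitely many subgroups of each index. Hence $\nu_m$ is bounded on
the finite quotients of $\Gamma$. It takes its maximum on $\Gamma/L$ for every
sufficiently small normal subgroup $L\subset K$ of finite index. The same is
true of $H$, and $H\simeq\Gamma$. So $\nu_m(H/L)=\nu_m(\Gamma/L)$ for small $L$.

Take a chief series of $\Gamma/L$ through $K/L$. To refine its part below $K/L$
to part of a chief series of $H/L$, one splits each factor $S^j$ according to
the orbits of $H$ on its $j$ simple factors. Therefore
\[
 \nu_m(H/L)=\nu_m(\Gamma/L)-1+c_m,
\]
where $c_m$ counts the simple factors whose $\Gamma$-orbit has more than $m$
elements and whose $H$-orbit has at most $m$. Thus $c_m=1$ for small $L$. The
case $m=1$ provides a chief factor $S^j$, $j\ge2$, on whose simple factors $H$
is not transitive. This factor persists when $L$ is made smaller, and it gives
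$c_{j-1}\ge j\ge2$, a contradiction.
\end{proof}

Let now $f$ be an \'etale self-map of $X$ of prime degree $p$. Put
$\Gamma=\pi_1(X)$, $\varphi=f_*$ and $H=\varphi(\Gamma)$. By Lemma
\ref{lem:group}, $H$ is the stabilizer of $0$ for a transitive action
\[
 \gamma\cdot t=\chi(\gamma)t+c(\gamma),\qquad t\in\FF_p,
\]
where $\chi:\Gamma\to\FF_p^*$ is a character and $c$ is a nonzero cocycle.

To control $\chi$ we use Simpson's theorem \cite{Si}: for every $j$, the
characters $\psi:\Gamma\to\CC^*$ with $\dim H^1(X,\CC_\psi)\ge j$ form a finite
union of torsion translates of subtori. (See \cite{De} for related results over
arbitrary fields.)

\begin{lemma}\label{lem:order}
There is an integer $N\ge1$ such that $\chi^N=1$ whenever $p$ lies outside a
finite set. Both $N$ and this set depend only on $X$.
\end{lemma}

\begin{proof}
Put $\Lambda=H_1(X,\ZZ)$. A point $x\in\operatorname{Spec}\ZZ[\Lambda]$ defines a
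character $\psi_x$ of $\Gamma$ with values in the residue field $\kappa(x)$. Let
$I_\Gamma$ be the augmentation ideal and
$M=\ZZ[\Lambda]\otimes_{\ZZ[\Gamma]}I_\Gamma$. This module is finitely
generated, and $M\otimes\kappa(x)$ is dual to the space of cocycles
$Z^1(\Gamma,\psi_x)$. Denote the dimension of this space by $z(x)$. The sets
$V_j=\{z\ge j\}$ are closed, and only finitely many are nonempty.

We discard the finitely many primes over which some $V_j$ has a whole
irreducible component. For a nontrivial complex character,
$\dim Z^1=\dim H^1+1$. By Simpson's theorem the isolated points of the sets
$(V_j)_\QQ$ therefore correspond to characters of finite order. Let $N$ be a
common multiple of these orders.

We may assume $\chi\ne1$. Then $H$ is not normal, so it maps onto $\Lambda$.
Hence $\varphi$ induces an automorphism of $\Lambda$, and an automorphism $\tau$
of $\operatorname{Spec}\ZZ[\Lambda]$. Put
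$M'=\ZZ[\Lambda]\otimes_{\ZZ[H]}I_H$. The fibre of $M'$ at $x$ has dimension
$z(\tau x)$. The natural map $u:M'\to M$ is dual, on fibres, to the restriction
of cocycles to $H$.

We claim that $\operatorname{coker}u$ is supported on finitely many closed
points of characteristic $p$. At a point $x$ of the support there is a nonzero
cocycle vanishing on $H$. It defines an affine action of $\Gamma$ on the line
$\kappa(x)$ in which the stabilizer of $0$ is $H$. The kernel $K$ of the action
on $\Gamma/H$ fixes at least two points of this line, so it acts trivially. Thus
$\Gamma/K$ acts faithfully on the line. Its commutator subgroup has order $p$
and acts by translations. So $\kappa(x)$ has characteristic $p$ and
$\psi_x^{p-1}=1$, which proves the claim. The point $x_0$ defined by $\chi$
belongs to the support, because of the cocycle $c$.

In characteristic zero the claim gives $z(\tau x)\ge z(x)$. So the automorphism
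$\tau$ maps $(V_j)_\QQ$ into itself, hence onto itself. As $p$ was not
discarded, $z(\tau x)=z(x)$ holds in characteristic $p$ too.

Let $j=z(x_0)$, let $T$ be a reduced irreducible component of $V_j$ through
$x_0$, and put $\mathcal O=\mathcal O_{T,x_0}$. The function $z$ is constant on
$\operatorname{Spec}\mathcal O$. Thus $M'\otimes\mathcal O$ and
$M\otimes\mathcal O$ are both free of rank $j$. By the claim, the determinant of
$u$ vanishes at the closed point of $\operatorname{Spec}\mathcal O$ and nowhere
else. Krull's principal ideal theorem gives $\dim\mathcal O=1$. Since $T$
dominates $\operatorname{Spec}\ZZ$, it is the closure of an isolated point of
$(V_j)_\QQ$. Hence $\psi_x^N=1$ on $T$, and in particular $\chi^N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime} {\rm(ii)}]
Let $X'$ be the cover corresponding to
$\Gamma'=\ker(\Gamma\to\Lambda/N\Lambda)$. Take $p$ as in Lemma \ref{lem:order},
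dividing neither $N$ nor the order of the torsion of $H_1(X',\ZZ)$.

The image of $\varphi$ in $\Lambda/N\Lambda$ has index dividing $p$. So
$\varphi$ is bijective on $\Lambda/N\Lambda$, and
$\varphi(\Gamma')=H\cap\Gamma'$ has index $p$ in $\Gamma'$. Thus $f$ lifts to an
\'etale self-map $f'$ of $X'$ of degree $p$.

As $\chi$ is trivial on $\Gamma'$, the cocycle $c$ restricts to a surjective
homomorphism $\Gamma'\to\FF_p$ with kernel $\varphi(\Gamma')$. It factors
through $H_1(X',\ZZ)/\mathrm{torsion}=\pi_1(\Alb(X'))$. Consequently
$\varphi(\Gamma')$ is the preimage of a sublattice of index $p$. This says that
$f'$ induces a self-map of degree $p$ of $\Alb(X')$, and is its base change.
\end{proof}

\section{The ramified case: extremal rays}

A \emph{conic ray} is a $K_X$-negative extremal ray of
$\overline{\mathrm{NE}}(X)$ whose contraction is a conic bundle. We shall obtain
one from the growth of the ramification divisors of the iterates of a self-map.

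\begin{proposition}\label{prop:ray}
Let $g$ be a ramified self-map of $X$ of squarefree degree, acting trivially on
$N^1(X)_\ZZ/3N^1(X)_\ZZ$. Then there is a conic ray $\RR_{\ge0}\ell$ with
$g_*\ell=q\ell$ for an integer $q>1$.
\end{proposition}

We first collect the facts needed in the proof. Put $n=\dim X$.

\begin{remark}\label{rem:mori}
A $K_X$-negative extremal ray can be contracted, and it contains a curve $C$
with $-K_X\cdot C\le n+1$ \cite{KM}. Suppose that all fibres of the contraction
have dimension at most one. By Ando and Wi\'sniewski
\cite{An}, \cite[Theorem 1.2]{Wi}, the target is smooth, and the contraction is
a conic bundle or the blow-up of a smooth subvariety of codimension two.

The discriminant of a conic bundle is a divisor. Over its general points the
fibre is a pair of distinct lines, and near their intersection the map has the
form $(u,v,w)\mapsto(uv,w)$. If the discriminant is empty, the conic bundle is a
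$\PP^1$-bundle.

There are at most $n$ conic rays. Indeed the polynomial $D\mapsto D^n$ on
$N^1(X)$ vanishes on the hyperplane orthogonal to each of them, as observed in
\cite{Am}.
\end{remark}

\begin{remark}\label{rem:locus}
For a self-map $f$, the map $f_*$ is a linear automorphism of
$\overline{\mathrm{NE}}(X)$, so it permutes the extremal rays. Call \emph{locus}
of a ray the union of its curves. The preimage of a curve under $f$ is a union
of curves. Hence the locus of a ray is the full preimage of the locus of its
image.
\end{remark}

\begin{lemma}\label{lem:eigen}
Let $g$ be as in Proposition \ref{prop:ray}, acting on $N^1(X)$ by $g^*$ or on
$N_1(X)$ by $g_*$.
\begin{itemize}
\item[(i)] An eigenvalue with a rational power is an integer. An eigenvector of
an iterate of $g$, with rational eigenvalue, is an eigenvector of $g$ with
integer eigenvalue.
\item[(ii)] If $D\in N^1(X)$ and $g^*D=qD$ with $q\in\ZZ$, $|q|>1$, then $D^2=0$
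in $H^4(X,\RR)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Minkowski's argument. The eigenvalues are algebraic integers
congruent to $1$ modulo $3$. If two of them have as ratio a root of unity
$\zeta$, then $(1-\zeta)/3$ is an algebraic integer whose conjugates all have
absolute value less than $1$. So $\zeta=1$. Apply this to the conjugates of an
eigenvalue with a rational power. Apply it also to an eigenspace of an iterate,
on which $g$ is diagonalizable.

For (ii), if $D^2\ne0$ then $\deg g/q^2$ is an eigenvalue of $g_*$ on
$H^4(X,\RR)$. It is therefore an integer, although $\deg g$ is squarefree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ray}]
Let $R\ne0$ be the ramification divisor of $g$ and $A$ an ample divisor. The
ramification divisor of $g^k$ is
\[
 R_k=K_X-(g^k)^*K_X=\sum_{i<k}(g^i)^*R,\qquad\text{so}\qquad
 R_k\cdot A^{n-1}\ge k .
\]

\emph{Step 1: choice of a ray.} Consider the rational function with values in
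$N^1(X)\otimes\CC$
\begin{equation}\label{eq:F}
 F(t)=\sum_{k\ge0}R_kt^k=\frac{K_X}{1-t}-(1-tg^*)^{-1}K_X .
\end{equation}
Write its radius of convergence as $1/q$, with $q\ge1$ real. On the
pseudoeffective cone any norm is bounded by a multiple of the degree
$(\,\cdot\,A^{n-1})$. Hence $\|F(t)\|\le C\,F(|t|)\cdot A^{n-1}$ in the disc of
convergence, and $1/q$ is a pole. Let $s$ be its order; if $q=1$ then $s\ge2$.
The class
\[
 D=\lim_{t\uparrow1/q}(1-qt)^sF(t)
\]
is nonzero and pseudoeffective, so $D\cdot A^{n-1}>0$. Thus some extremal ray
$\RR_{\ge0}\ell$ of $\overline{\mathrm{NE}}(X)$ satisfies $D\cdot\ell>0$. Put
\[
 u_k=-K_X\cdot g^k_*\ell=R_k\cdot\ell-K_X\cdot\ell,\qquad I=\{k:u_k>0\}.
\]
As $t\uparrow1/q$, the sum $\sum u_kt^k$ is asymptotic to
$(D\cdot\ell)(1-qt)^{-s}$. It follows that $u_k$ is unbounded above and that
\begin{equation}\label{eq:limsup}
 \limsup_{k\in I}u_k^{1/k}=q .
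\end{equation}

\emph{Step 2: $q$ is an integer greater than one.} For $k\in I$ the ray of
$g_*^k\ell$ is $K_X$-negative, hence rational. So we may take $\ell$ to be a
primitive lattice vector. Write $g_*^k\ell=a_k\ell_k$ with $\ell_k$ primitive
and $a_k$ a positive integer. By Remark \ref{rem:mori},
\begin{equation}\label{eq:length}
 a_k\le u_k\le(n+1)a_k\qquad(k\in I).
\end{equation}
Since $(\deg g)g_*^{-1}$ preserves the lattice, $a_k$ divides $(\deg g)^k$.

For a prime $p\mid\deg g$ we have $|a_k|_p=\|g_*^k\ell\|_p$. Decompose $\ell$
into generalized eigenvectors over a finite extension of $\QQ_p$. The powers,
positive and negative, of a unipotent matrix are $p$-adically bounded. Hence
$|a_k|_p$ equals $p^{-s_pk}$ up to bounded factors, for some $s_p\in\QQ$.
Therefore $a_k$ equals $Q^k$ up to bounded factors, where $Q=\prod p^{s_p}$.

By \eqref{eq:length} the $a_k$ are unbounded, so $Q>1$. By \eqref{eq:limsup} and
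\eqref{eq:length}, $Q=q$. Now \eqref{eq:F} shows that $(1-tg^*)F(t)$ is regular
at $1/q$, whence $g^*D=qD$. Lemma \ref{lem:eigen} gives $q\in\ZZ$ and $D^2=0$.
We have $D\cdot\ell_k>0$ for all $k$. After replacing $\ell$ by one of the
$\ell_k$ we may assume $0\in I$.

\emph{Step 3: the contractions.} Let $k\in I$. On the fibres of the contraction
of $\ell_k$, the class $D$ is numerically a positive multiple of $A$. Since
$D^2=0$, no fibre contains a surface. By Remarks \ref{rem:mori} and
\ref{rem:locus}, these contractions are either all blow-ups or all conic
bundles.

Suppose that they are blow-ups. We adapt Nakayama's argument for negative curves
\cite{Na}. For every $k\ge0$ the locus $E_k=g^k(E_0)$ of the ray of $\ell_k$ is
a prime divisor, with preimage $E_0$ under $g^k$. For $k\in I$ the fibres of the
blow-up have class $\ell_k$, and $E_k\cdot\ell_k=-1$. Intersecting with $\ell$
we get $(g^k)^*E_k=a_kE_0$.

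The ramification index of $g^k$ along $E_0$ is thus unbounded. So $E_j$ is a
component of $R$ for infinitely many $j$, and $E_i=E_j$ for some $i<j$. Taking
preimages gives $E_{j-i}=E_0$. Hence $(g^{j-i})^*E_0=eE_0$, with $e>1$ because
the indices are unbounded. By Lemma \ref{lem:eigen}, $E_0^2=0$. This is
impossible, since $-E_0^2$ pushes forward to the class of the centre of the
blow-up.

So the rays of the $\ell_k$, $k\in I$, are conic. They are finite in number,
hence $\ell$ is an eigenvector of an iterate of $g_*$. By Lemma \ref{lem:eigen}
it is an eigenvector of $g_*$. The eigenvalue is $q$, because $g^*D=qD$ and
$D\cdot\ell\ne0$.
\end{proof}

\section{The ramified case: $\PP^1$-bundles}\label{sec:bundles}

To prove Theorem \ref{thm:prime} (i) we must show that the conic bundle just
found is an isotrivial ruling. We must also follow it along the factors of a
composition. We start with the second task. The periodicity of rays of fibre
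type is due to Fujimoto and Nakayama \cite[Appendix]{Zh}.

\begin{lemma}\label{lem:permute}
A self-map $f$ permutes the conic rays. If $\pi:X\to Y$ and $\pi':X\to Y'$
contract a conic ray and its image, then $\pi'f=h\pi$ for a finite map
$h:Y\to Y'$, and $f$ sends each fibre of $\pi$ onto a fibre of $\pi'$. If $\pi$
is an isotrivial ruling, so is $\pi'$.
\end{lemma}

\begin{proof}
Let $C$ be a general fibre of $\pi$ and $R$ the ramification divisor of $f$.
Then $-K_X\cdot f_*C=(R-K_X)\cdot C>0$. So the image ray is $K_X$-negative, and
its locus is $X$. A surface contracted by $\pi'$ would have a preimage
contracted by $\pi$. Hence $\pi'$ is a conic bundle, and $f$ permutes the finite
set of conic rays. The map $h$ exists by rigidity, and it is finite because
$f_*$ is injective. Fibres go onto fibres because $f$ is finite and flat and the
fibres are connected.

Let $\pi$ be isotrivial. The fibres of $\pi'$ are irreducible, so $\pi'$ is a
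$\PP^1$-bundle. Choose a normal, possibly singular, finite cover $W\to Y$ that
trivializes $\pi$ and is Galois over $Y'$, with group $G$. Then $f$ induces a
finite map $\PP^1\times W\to X\times_{Y'}W$ over $W$, of some degree $m$. It
defines a morphism from $W$ to the variety of base point free pencils of degree
$m$ on $\PP^1$. This variety is affine, being the complement of the resultant in
a Grassmannian. So the pencil is constant and $X\times_{Y'}W\simeq\PP^1\times W$.

Morphisms $W\to\PGL_2$ are constant, so $G$ acts diagonally on $\PP^1\times W$.
Let $G_0$ be the kernel of its action on $\PP^1$. Since the bundle is pulled
back from $Y'$, the stabilizer of each point of $W$ lies in $G_0$. Hence
$W/G_0\to Y'$ is \'etale, and it trivializes $\pi'$.
\end{proof}

\begin{proposition}\label{prop:isotrivial}
Let $\pi:X\to Y$ be the contraction of a conic ray, and let $g$ be a self-map
preserving that ray. Suppose that $g$ has degree $q>1$ on the fibres and induces
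a self-map $h$ of $Y$ of degree $d$ prime to $q$. Then $\pi$ is an isotrivial
ruling.
\end{proposition}

\begin{proof}
The hypotheses are preserved when $g$ is replaced by an iterate.

Suppose that the discriminant $\Delta$ is not empty. A fibre mapping onto a
reducible fibre is reducible, so $h^{-1}(\Delta)\subset\Delta$. Thus $h^{-1}$
permutes the components of $\Delta$. After iterating, $h^*\Delta_0=e\Delta_0$
for a component $\Delta_0$, and $e$ divides $d$.

Near the fibre $C_1\cup C_2$ over a general point $y\in\Delta_0$, write
$\pi^*\Delta_0=P_1+P_2$ with $C_i\subset P_i$. Then $P_1\cdot C_1=-1$. Use
primes for the same objects over $h(y)$, numbered so that $g(C_i)=C_i'$. We have
$g^*P_1'=eP_1$. Also $g_*C_1=qC_1'$, because $C_1$ and $C_1'$ both have half the
class of a fibre. The projection formula gives $e=q$, a contradiction. So $\pi$
is a $\PP^1$-bundle.

The next paragraph follows Amerik \cite[\S2]{Am}. On each fibre $g^k$ is a
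rational function of degree $m=q^k$. The resulting morphism from $Y$ to the
affine quotient $\Rat_m/\!\!/(\PGL_2\times\PGL_2)$ is constant. The ramification
divisor on a fibre is a binary form of degree $2m-2$ with multiplicities at most
$m-1$, so it is semistable. These forms therefore have a constant image in the
quotient of the semistable forms by $\PGL_2$. Suppose that on some fibre no
point is totally ramified. Then that form is stable, so all the forms lie in one
orbit with finite stabilizer. The identifications of the fibres with $\PP^1$
that carry them to a fixed form make up a finite \'etale cover of $Y$, which
trivializes $\pi$.

We may thus assume that, for every $k$, the closed set $\Sigma_k$ of points
where $g^k$ is totally ramified along the fibre meets each fibre. It does so in
one or two points. We have $\Sigma_{k+1}\subset\Sigma_k$ and
$g(\Sigma_{k+1})\subset\Sigma_k$, and the sequence $\Sigma_k$ stabilizes. Let
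$S$ be the union of the components of its limit that dominate $Y$. This divisor
is finite of degree one or two over $Y$. Restriction to a general fibre shows
that $g^*S=qS$.

If $S$ has degree one it is a section. On the affine lines complementary to $S$
the map $g$ is a polynomial of degree $q\ge2$. The barycentres of its critical
points form a second section, disjoint from $S$. If $S$ has degree two it is
\'etale over $Y$. Indeed $(q-1)S$ is contained in the relative ramification
divisor, whose multiplicities on any fibre are at most $q-1$. In both cases let
$S_0$ be a component of $S$ and $\mathcal N$ its normal bundle. After the
\'etale base change $S_0\to Y$ there are two disjoint sections, and $X$ becomes
$\PP(\mathcal O\oplus\mathcal N)$.

It remains to prove that $\mathcal N$ is torsion. After iterating, $g$ restricts
to a self-map of $S_0$ of degree $d$ with $g^*\mathcal N\simeq\mathcal N^q$. If
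$\mathcal N$ is not torsion, it is an eigenvector of the norm map $g_*$ on
$\mathrm{Pic}(S_0)\otimes\QQ$, with eigenvalue $d/q$. But $g_*$ satisfies a
monic integer polynomial, since it does so on the N\'eron--Severi group and on
the abelian variety $\mathrm{Pic}^0(S_0)$. This is impossible, as
$d/q\notin\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime} {\rm(i)}]
By Lemma \ref{lem:permute} every self-map permutes the isotrivial rulings. Put
$M=|\mathrm{GL}_b(\FF_3)|<3^{b^2}$. Suppose that the statement fails for $M$
primes different from $3$. We obtain ramified self-maps $f_1,\dots,f_M$ with
these degrees, each having degree one on the fibres of every isotrivial ruling.

The $f_i$ act invertibly on $N^1(X)_\ZZ/3N^1(X)_\ZZ$. Two of the $M+1$ maps
$\mathrm{id},f_1,f_2f_1,\dots$ act in the same way. So some composition
$g=f_j\cdots f_i$, $i\le j$, acts trivially. It is ramified and has squarefree
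degree. By Proposition \ref{prop:ray} it preserves a conic ray and has degree
$q>1$ on the fibres. Its degree on the base is $\deg g/q$, which is prime to
$q$. By Proposition \ref{prop:isotrivial} the contraction is an isotrivial
ruling. This contradicts the choice of the $f_i$. Counting the prime $3$, there
are at most $M$ exceptions.
\end{proof}

\section{Fibre products of $\PP^1$-bundles and examples}

We now describe all the self-maps of $\PP(\rho_1,\dots,\rho_r)$, and deduce
Theorem \ref{thm:main}. We say that a rational function $\phi$
\emph{intertwines} $\rho$ with $\rho'$ if
$\phi\circ\rho(\gamma)=\rho'(\gamma)\circ\phi$ for all $\gamma$.

\begin{lemma}\label{lem:product}
Every variety $X$ is isomorphic to some $\PP(\rho_1,\dots,\rho_r)$, $r\ge0$,
whose base $Z$ has no isotrivial ruling. The self-maps of $X$ are then given by
a self-map $h$ of $Z$, a permutation $\sigma$ of $\{1,\dots,r\}$, and
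nonconstant rational functions $\phi_i$ intertwining $\rho_i$ with
$h^*\rho_{\sigma(i)}$. The degree of such a map is $\deg h\prod\deg\phi_i$.
\end{lemma}

\begin{proof}
An isotrivial ruling $X\to Y$ has the form $\PP(\rho)$, since the Galois group
of a trivializing cover acts diagonally. A $\PP^1$-bundle has the same
fundamental group as its base. The first claim follows by induction on the
dimension.

We show that $X$ has only the $r$ obvious isotrivial rulings. Let $X\to Y$ be
another one, with fibre class $\ell$. Since $\pi_1(Y)=\pi_1(X)=\pi_1(Z)$, there
is a finite Galois \'etale cover $Z'\to Z$ such that
\[
 X\times_ZZ'\simeq(\PP^1)^r\times Z'\simeq\PP^1\times Y',
\]
with $Y'$ \'etale over $Y$. The class of a curve $\PP^1\times\{y\}$ is the sum
of the classes of its projections to the $r$ factors $\PP^1$ and to $Z'$. As
$\ell$ is extremal and differs from the obvious fibre classes, the first $r$
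projections are constant. So each $\{t\}\times Z'$ is a union of these curves,
and $Z'$ inherits a trivial ruling.

A curve $C\subset Z'$ is a fibre of this ruling exactly when the image of
$\{t\}\times C$ in $X$ has class proportional to $\ell$. This condition is
independent of $t$ and Galois invariant. So the Galois group preserves the
ruling. It acts freely on the base of the ruling, because every automorphism of
$\PP^1$ has a fixed point. Hence $Z$ has an isotrivial ruling, a contradiction.

By Lemma \ref{lem:permute}, a self-map $f$ induces a permutation $\sigma$ of the
$r$ rulings. It therefore sends fibres of $X\to Z$ to fibres, and descends to a
self-map $h$ of $Z$. Lift $f$ to $(\PP^1)^r\times\widetilde Z$. Its
$\sigma(i)$-th coordinate is a rational function $\phi_{i,z}$ of the $i$-th
coordinate alone, depending on $z\in\widetilde Z$. As all the monodromy groups
are finite, $z\mapsto\phi_{i,z}$ factors through a finite cover of $Z$. It takes
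values in an affine variety $\Rat_m$, so it is constant. The equivariance of the
lift is the intertwining condition. Conversely such data clearly define a
self-map of the stated degree.
\end{proof}

The next Lemma explains Definition \ref{def:twist}. The cyclic case is in
\cite{RS}. For rational functions commuting with a finite group, see \cite{DM}.

\begin{lemma}\label{lem:equivariant}
Let $\rho$ have finite image $G$ and let $p$ be a prime.
\begin{itemize}
\item[(i)] Suppose that a function $\phi$ of degree $p$ intertwines $\rho$ with
$\theta\circ\rho$, where $\theta:G\to\PGL_2(\CC)$ is injective. Then $p$ is
admissible. Unless $G=C_p$, the representation $\theta\circ\rho$ is conjugate to
$\rho^{[p]}$.
\item[(ii)] If $p$ is admissible, some function of degree $p$ intertwines $\rho$
with $\rho^{[p]}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $c\in G$ have order $k\ge2$. Choose coordinates on source and target
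with $c(z)=\zeta z$ and $\theta(c)(w)=\zeta^mw$. Then $\phi(z)=z^m\psi(z^k)$.
The orders of $\phi$ at $0$ and $\infty$ are congruent to $m$ and $-m$ modulo
$k$, and the other zeros come in orbits of size $k$. Counting zeros gives
$k\mid p$ if $\phi(0)=\phi(\infty)$, and $p\equiv\pm m\bmod k$ otherwise.

If $c$ generates the rotations of a dihedral subgroup of $G$, some element of
that subgroup exchanges $0$ and $\infty$. So does its image under $\theta$, and
the second alternative holds. This settles admissibility for cyclic and dihedral
groups. For the other groups use the subgroups $D_2\subset A_4$,
$D_2,D_3\subset S_4$ and $D_2,D_3,D_5\subset A_5$.

Isomorphic finite subgroups of $\PGL_2(\CC)$ are conjugate. The normalizer of
$G$ induces all automorphisms of $G$ when $G=D_2,A_4,S_4$. For $C_k$, and for
$D_k$ with $k\ge3$, it induces those acting by $\pm1$ on the rotations. For
$A_5$ it induces the inner ones, and an outer automorphism sends an element of
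order $5$ to a conjugate of its square. So in each case the congruence
$m\equiv\pm p$ identifies $\theta\circ\rho$ with $\rho^{[p]}$.

(ii) For the first two rows of the table take $z^p$ and $z+z^{1-p}$. For $G=A_4$
and $p=3$, let $Q$ be a binary quartic vanishing on an orbit of four points, and
take $(x:y)\mapsto(Q_y:-Q_x)$.

In the remaining cases $p$ does not divide the order $N$ of the preimage
$\widetilde G$ of $G$ in $\mathrm{SL}_2(\CC)$, and we lift the Frobenius map.
Conjugate $\widetilde G$ into $\mathrm{GL}_2(\mathcal O)$, where $\mathcal O$ is
the localization of $\ZZ[\zeta_N]$ at a prime above $p$. Let $\tau$ be the
automorphism $\zeta_N\mapsto\zeta_N^p$ of $\mathcal O$, and put
\[
 \Phi(x,y)=(x^p,y^p),\qquad
 \Psi=\frac1N\sum_{a\in\widetilde G}\tau(a)^{-1}\circ\Phi\circ a .
\]
Then $\Psi\circ a=\tau(a)\circ\Psi$ for all $a\in\widetilde G$. Modulo the
maximal ideal $\Psi$ is congruent to $\Phi$, so its resultant is a unit. Thus
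$\Psi$ defines a function of degree $p$ as in (i), and (i) identifies the target
representation with $\rho^{[p]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X$ as in Lemma \ref{lem:product}, and consider a self-map of prime degree
$p$. If $\deg h=p$, all the $\phi_i$ have degree one, which is condition (ii).

Otherwise $h$ is an automorphism, one function $\phi_i$ has degree $p$, and the
others have degree one. Then $h^*\rho_{\sigma(i)}=\theta\circ\rho_i$ for a
surjection $\theta:G_i\to G_{\sigma(i)}$. We have $|G_j|=|G_{\sigma(j)}|$ for
$j\ne i$, hence also for $j=i$. So $\theta$ is injective, and Lemma
\ref{lem:equivariant} (i) gives condition (i). (If $G_i=C_p$, that condition
holds with the identity of $Z$.) Conversely, by Lemmas \ref{lem:product} and
\ref{lem:equivariant} (ii), each of the two conditions produces a self-map of
degree $p$.

Since $Z$ has no isotrivial ruling, Theorem \ref{thm:prime} shows that all but
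finitely many prime degrees of self-maps of $Z$ are degrees of self-maps of one
abelian variety. The last two claims follow from Lemma \ref{lem:cm}. In
particular, if $r=0$ then a set of primes of positive density is missed. So
$r\ge1$ when $X$ has self-maps of every degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
On a simply connected variety nontrivial self-maps are ramified and isotrivial
rulings are trivial. So (i) follows from Theorem \ref{thm:prime} (i). Under the
hypothesis of (ii), the preceding proof shows that $r\ge1$; take for $Y$ the
monodromy cover of the base of an isotrivial ruling. In (iii), $Z$ has no ruling
and no nontrivial self-map, so every prime must satisfy condition (i) of Theorem
\ref{thm:main}. All primes are admissible only for the trivial group and the
cyclic groups of prime order. Dirichlet's theorem then gives the stated
condition.
\end{proof}

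\begin{examples}\label{ex}
Put $E_1=\CC/\ZZ[i]$ and $E_2=\CC/\ZZ[\sqrt{-2}]$. Below, $\rho$ is a
representation of the fundamental group of a curve $C$ of genus at least two.

(a) \emph{Non-cyclic monodromy.} Let $\rho$ have image $S_4$. The surface
$\PP(\rho)$ has self-maps of every prime degree $p\ge5$, and $E_2$ supplies the
degrees $2$ and $3$. So the threefold $\PP(\rho)\times E_2$ has self-maps of
every degree.

(b) \emph{Complex multiplication can be needed for infinitely many primes.} Let
$\rho$ have image $C_8$, and let $C$ have no nontrivial automorphism. For
$X=\PP(\rho)\times E_1\times E_2$, condition (i) of Theorem \ref{thm:main} holds
exactly when $p\equiv\pm1\bmod8$. The prime $2$ and the primes $p\equiv5\bmod8$
are norms from $\ZZ[i]$, and the primes $p\equiv3\bmod8$ are norms from
$\ZZ[\sqrt{-2}]$. So $X$ has self-maps of every degree.

(c) \emph{Condition {\rm(ii)} involves arbitrary varieties.} Fix a prime $p_0$
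and put $k=p_0^2$. As in the examples of \cite{RS}, let
$\ZZ/k\ZZ\rtimes(\ZZ/k\ZZ)^*$ act freely on a curve of genus at least two. Let
$C$ be the quotient by $\ZZ/k\ZZ$, and $\rho$ the corresponding representation
with image $C_k$. Then $\PP(\rho)$ has self-maps of every prime degree except
$p_0$.

Let $W$ be simply connected with no factor $\PP^1$. Then $C\times W$ has no
isotrivial ruling, and its self-maps induce automorphisms of $C$. As $p_0$ is
not admissible for $C_k$, the variety $\PP(\rho)\times W$ has self-maps of every
degree if and only if $W$ has a self-map of degree $p_0$.

(d) \emph{Exceptional primes occur in Theorem \ref{thm:prime} {\rm(i)}.}
Consider the complete fan in $\ZZ[i]\otimes\RR$ with the eight rays through
$\pm1$, $\pm i$, $\pm1\pm i$. Multiplication by $1+i$ preserves it. So the
corresponding smooth toric surface has a ramified self-map of degree $2$,
although it has no ruling. We do not know whether a prime greater than $3$ can
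be exceptional in Theorem \ref{thm:prime} (i).
\end{examples}

\end{document}
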